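\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{array,booktabs,float,algorithmic}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Good}{\mathcal{E}}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\AT}{\textsc{AboveThreshold}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Analysis of the Adaptive Power Iteration Method\\ for Differentially Private PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of approximating the top singular vector of a matrix
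$A\in\R^{n\times d}$ while protecting each row with $(\epsilon,\delta)$-differential
privacy. Nguyen, Ene and Nguyen (2026) proved that a power iteration with
privately chosen filtering thresholds has an error that shrinks with the
coherence of $A$. We give a short proof of their theorem, for the same
algorithm and the whole range of parameters. The proof rests on one explicit
bound on the inner products between the iterate and the rows. One induction
verifies this bound, and one telescoping sum turns it into the final error.
The utility analysis uses no probabilistic tools beyond elementary bounds for
scalar Gaussian and Laplace variables, and it gives a somewhat sharper
guarantee that depends on the whole spectrum.
\end{abstract}

\section{Introduction}

This paper concerns the basic step of private principal component analysis
(PCA). Each of $n$ individuals contributes one row of a matrix
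$A\in\R^{n\times d}$, and we wish to publish a vector close to the top right
singular vector of $A$ while revealing little about any one row. For rows of
length at most $1$, Dwork, Talwar, Thakurta and Zhang \cite{DTTZ14} showed that
adding Gaussian noise to $A^\top A$ is essentially optimal in the worst case.

One can do better on matrices of low coherence, whose singular vectors have no
large entries. Hardt and Roth \cite{HR13} proved this when privacy is required
for single entries. For entire rows, the first such guarantee is due to Nguyen,
Ene and Nguyen \cite{NEN26}. Their algorithm is easy to describe: before each
step of the power method, it privately selects a threshold, discards the few
rows whose contribution exceeds it, and scales the noise to that threshold.
Its utility analysis takes eleven lemmas, because the noise depends on the
iterate and the iterate depends on all the earlier noise. This suggests the
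following question.
\begin{center}
\textit{Does the adaptive power method have a direct analysis\\ that gives up
nothing in its guarantee?}
\end{center}
We show that it does. Our utility analysis consists of a union bound and three
short lemmas, and it does not rely on any result of \cite{NEN26}.

\subsection{Our contributions}

Let $\sigma_1\ge\dots\ge\sigma_d$ be the singular values of $A$, and let $u_1$
and $v_1$ be its top left and right singular vectors. The guarantee depends on
the relative gap and on the coherence of $u_1$:
\[
\kappa=\frac{\sigma_1^2-\sigma_2^2}{\sigma_1^2},\qquad \Upsilon=\|u_1\|_\infty .
\]
Our main contribution is a new proof of the following theorem about the method
of \cite{NEN26}, which we reproduce as Algorithm~\ref{alg}.

\begin{thm}[{\cite[Theorem 1.1]{NEN26}}]\label{thm:main}
Let $\epsilon,\delta,\beta\in(0,1]$ and $T\ge1$, and let $\epsilon_0,\delta_0>0$
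satisfy
\begin{equation}\label{eq:budget}
\epsilon=2\epsilon_0\sqrt{2T\log(1/\delta_0)}
+2\epsilon_0T\,\frac{e^{2\epsilon_0}-1}{e^{2\epsilon_0}+1},
\qquad \delta=(T+1)\delta_0 .
\end{equation}
With these parameters, Algorithm~\ref{alg} is $(\epsilon,\delta)$-differentially
private. Let $K=C\log\frac{Tn}{\beta\delta}$ for a suitable absolute constant
$C$. Suppose that $n\ge d$, that all rows of $A$ have length at most $1$, and that
\begin{equation}\label{eq:gap}
\kappa\ge\frac{16\sqrt{2T\log((T+1)/\delta)}}{\epsilon}
\left(\frac{K\Upsilon}{\sigma_1}+\frac{K^2}{\sigma_1^2}\right).
\end{equation}
Then, with probability at least $\frac34-\beta$, the output $x$ satisfies
$\sin^2(v_1,x)\le B$ and $\|A^\top Ax\|\ge\frac{\sigma_1^2}{1+B}$, where
\[
B=O\Bigg(\bigg(\sqrt{\frac{\min\{4n/\sigma_1^2,d\}}{\kappa}}+\frac1\kappa+\sqrt d\bigg)
\frac{K\Upsilon\sqrt{T\log(T/\delta)}}{\epsilon\sigma_1}
+KT\sqrt d\Big(1+\frac\kappa2\Big)^{-T}\Bigg)^2 .
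\]
\end{thm}

We derive the utility claim from the next statement, whose constants are
explicit. With $\ell$ and $\rho$ as in Algorithm~\ref{alg}, put
\[
L=\sqrt{2\log\frac{8n(T+1)^2}{\beta}},\qquad
\eta=\frac{12\ell}{\epsilon_0}+2\rho L,\qquad
\Gamma=\frac1\kappa+\Bigg(\sum_{j\ge2}\frac{\sigma_1^2}{\sigma_1^2-\sigma_j^2}\Bigg)^{1/2}.
\]
In the setting of Theorem~\ref{thm:main}, we have $L=O(\sqrt K)$ and
$\eta=O(K/\epsilon_0)$.

\begin{thm}\label{thm:sharp}
Let $\epsilon_0,\delta_0\in(0,1)$ and $\beta\in(0,1]$. Suppose that $n\ge d$,
that all rows of $A$ have length at most $1$, and that
$\sigma_1^2-\sigma_2^2\ge60L\eta$. Then, with probability at least
$\frac34-\beta$, the output $x$ of Algorithm~\ref{alg} satisfies
\[
\tan(v_1,x)\le\frac{24\,\eta\,\Gamma\,\Upsilon}{\sigma_1}
+8L\sqrt d\Big(1-\frac\kappa2\Big)^{T}.
\]
\end{thm}

\textbf{Comparison with prior work}. To our knowledge, the proof in
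\cite{NEN26} is the only previous proof of Theorem~\ref{thm:main}.
Table~\ref{tab} sets the two arguments side by side.

Theorem~\ref{thm:sharp} also improves the bound in three modest ways. It needs
a gap $\sigma_1^2-\sigma_2^2$ of order $K^{3/2}/\epsilon_0$ in place of
$K^2/\epsilon_0$. Its decaying term has the coefficient $\sqrt{Kd}$ in place of
$KT\sqrt d$. Finally, $\Gamma$ benefits from singular values that are far from
$\sigma_1$. For example, if $\sigma_3^2\le\sigma_1^2/2$, then
$\Gamma=O(1/\kappa+\sqrt d)$, while the corresponding factor in $B$ can be of
order $1/\kappa+\sqrt{d/\kappa}$.

\begin{table}
\caption{The steps of the two utility proofs.}\label{tab}
\centering\small
\begin{tabular}{>{\raggedright\arraybackslash}p{0.23\textwidth}>{\raggedright\arraybackslash}p{0.42\textwidth}>{\raggedright\arraybackslash}p{0.25\textwidth}}
\toprule
Task & In \cite{NEN26} & Here\\
\midrule
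Bound the inner products with the rows &
A two-index recurrence, solved through the roots of a quadratic, followed by
estimates of both roots (four lemmas) &
One induction with an explicit bound (Lemma~\ref{lem:envelope})\\
\addlinespace
Keep the threshold within the search range &
A separate induction on the length of the iterate &
One line of the same induction\\
\addlinespace
Bound the Euclidean error &
A head--tail split of the spectrum, $\chi^2$ concentration, and an induction
for each part (three lemmas) &
One telescoping sum (Lemma~\ref{lem:error})\\
\bottomrule
\end{tabular}
\end{table}

\textbf{Other related work}. Later papers treat the top $k$ singular vectors
\cite{LNEN26} and Gaussian data without a gap \cite{EN26}. They analyze
different algorithms under different hypotheses. Appendix~\ref{app:related}
discusses them and records the sources of the ideas that we use.

\subsection{The algorithm and our techniques}

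The algorithm performs the update $x_{t+1}=A^\top Ax_t+\xi_t$, where the
perturbation $\xi_t$ accounts for both the discarded rows and the Gaussian
noise. We use only one property of $\xi_t$: in any direction chosen before the
noise is drawn, its size is at most about $\eta\|Ax_t\|_\infty$ with high
probability. Two difficulties remain.

\textbf{The perturbation depends on the iterate}. We must show that
$\|Ax_t\|_\infty$ stays small compared with the signal $|\ip{v_1}{x_t}|$.
Instead of solving a recurrence, we write down the answer,
\[
H_t=\Big(3\sigma_1\Upsilon+12L\big(1-\tfrac\kappa2\big)^t\Big)\,|\ip{v_1}{x_t}|,
\]
and check that $\|Ax_t\|_\infty\le H_t$. The point of this choice is that $H_t$
grows faster than anything orthogonal to $v_1$ does under $A^\top A$. All
earlier perturbations therefore form a geometric series whose sum is a small
fraction of the current $H_t$.

\textbf{The perturbations must add in squares}. Adding their Euclidean lengths
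would lose a factor of up to $1/\sqrt\kappa$. To avoid this, we carry each
iterate forward to time $T$ with the noiseless iteration, and follow the
squared length of its part orthogonal to $v_1$. The cross term in step $t$ is
the inner product of $\xi_t$ with a single vector determined by $x_t$. It is
thus covered by the same property of $\xi_t$, and no martingale inequality is
needed.

\section{Preliminaries}

\textbf{Notation}. Logarithms without a subscript are natural, $\|\cdot\|$ is
the Euclidean norm, and $0^0=1$. The rows of $A$ are $a_1,\dots,a_n$. We assume
$n\ge d\ge2$, since for $d=1$ there is nothing to approximate. Let
$W=A^\top A$, with eigenvalues $\lambda_j=\sigma_j^2$ and orthonormal
eigenvectors $v_j$, and let
\[
P=I-v_1v_1^\top,\qquad \Delta=\lambda_1-\lambda_2=\kappa\lambda_1,\qquad
\gamma=\|Av_1\|_\infty=\sigma_1\Upsilon .
\]
The symmetric matrices $W$ and $P$ commute, and $\|W^kPy\|\le\lambda_2^k\|y\|$
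for all $y$ and all $k\ge0$. When the rows have length at most $1$, we have
$\gamma\le1$ and $\lambda_1\le\tr W\le n$. We measure angles between lines, so
that $\tan(v_1,x)=\|Px\|/|\ip{v_1}{x}|$.

\textbf{Differential Privacy}. The dimensions $n$ and $d$ are public.

\begin{defn}
Two matrices are neighbors if one results from the other by replacing a row. An
algorithm $\mathcal M$ is $(\epsilon,\delta)$-differentially private
($(\epsilon,\delta)$-DP) if
$\Pr[\mathcal M(A)\in\mathcal O]\le e^\epsilon\Pr[\mathcal M(A')\in\mathcal O]+\delta$
for all neighbors $A,A'$ and all measurable sets $\mathcal O$.
\end{defn}

The sensitivity of a function is the largest Euclidean distance between its
values on two neighbors. Each occurrence of $\Lap(b)$ denotes an independent
Laplace variable of scale $b$.

\section{Algorithm}

Algorithm~\ref{alg} is the algorithm of \cite{NEN26}, with only the notation
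changed. Lines 4--6 search a geometric grid for a threshold that almost all
rows satisfy. Line 7 takes a noisy power step using those rows.

\begin{algorithm}[H]
\caption{The adaptive power method of \cite{NEN26}}\label{alg}
\begin{algorithmic}[1]
\REQUIRE $A\in\R^{n\times d}$, iteration count $T$, per-iteration budgets
$\epsilon_0,\delta_0$, failure parameter $\beta$
\STATE Set $R=n+1+\frac{12d}{\epsilon_0}\log\frac{8d(T+1)}{\beta\delta_0}$,
$J=\lceil6T\log_2R\rceil$, $\ell=\log\frac{4T(J+2)}{\beta}$,
$\rho=\frac{2\sqrt{2\log(2/\delta_0)}}{\epsilon_0}$
\STATE Draw $x_0\sim\N(0,I)$
\FOR{$t=0,\dots,T-1$}
\STATE Set $\mathrm{Threshold}=n-6\ell/\epsilon_0+\Lap(2/\epsilon_0)$, and write
$I_t(\theta)=\{i:\|a_i\|\,|\ip{a_i}{x_t}|\le\theta\}$
\STATE Try $\theta=2^kn^{-4T}$ for $k=0,\dots,J$ in order, until
$|I_t(\theta)|+\Lap(4/\epsilon_0)\ge\mathrm{Threshold}$
\STATE Let $\theta_t$ be the accepted value; if there is none, \textbf{return}
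the first standard basis vector
\STATE Draw $g_t\sim\N(0,I)$ and set
$x_{t+1}=\sum_{i\in I_t(\theta_t)}\ip{a_i}{x_t}a_i+\rho\,\theta_t\,g_t$
\ENDFOR
\STATE \textbf{return} $x_T/\|x_T\|$, or the first standard basis vector if $x_T=0$
\end{algorithmic}
\end{algorithm}

\subsection{Privacy Guarantee}

Privacy follows, as in \cite{NEN26}, by composing the sparse vector technique
with the Gaussian mechanism. The proof is in Appendix~\ref{app:privacy}.

\begin{lem}\label{lem:privacy}
If \eqref{eq:budget} holds with $\epsilon,\delta\in(0,1]$, then
$\epsilon_0,\delta_0\le\frac12$ and Algorithm~\ref{alg} is $(\epsilon,\delta)$-DP.
\end{lem}

\subsection{Utility Guarantee}

\textbf{Proof overview}. Write $m_t=|\ip{v_1}{x_t}|$ and $\xi_t=x_{t+1}-Wx_t$.
Since $Px_{t+1}=WPx_t+P\xi_t$, we have
\begin{equation}\label{eq:unroll}
x_t=\ip{v_1}{x_t}v_1+W^tPx_0+\sum_{s<t}W^{t-1-s}P\xi_s .
\end{equation}
We fix one event on which the noise is typical in a short list of test
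directions. From then on the argument is deterministic.
Lemma~\ref{lem:step} shows that a bound on $\|Ax_t\|_\infty$ gives a bound on
$\xi_t$ in these directions. Lemma~\ref{lem:envelope} takes the inner product
of \eqref{eq:unroll} with a row and finds that each of the three terms
contributes at most $H_t/3$, which closes the induction.
Lemma~\ref{lem:error} then bounds $\|Px_T\|/m_T$. The full proofs are in
Appendix~\ref{app:utility}.

\begin{thebibliography}{99}

\bibitem{BDWY16}
M.-F. Balcan, S. S. Du, Y. Wang and A. W. Yu.
An improved gap-dependency analysis of the noisy power method.
In \emph{COLT}, 2016.

\bibitem{dON26}
T. d'Orsi and G. Novikov.
Tight differentially private PCA via matrix coherence.
In \emph{SODA}, 2026.

\bibitem{DR14}
C. Dwork and A. Roth.
The algorithmic foundations of differential privacy.
\emph{Foundations and Trends in Theoretical Computer Science}, 9(3--4), 2014.

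\bibitem{DTTZ14}
C. Dwork, K. Talwar, A. Thakurta and L. Zhang.
Analyze Gauss: optimal bounds for privacy-preserving principal component analysis.
In \emph{STOC}, 2014.

\bibitem{EN26}
A. Ene and H. L. Nguyen.
Gap-free differentially private PCA for Gaussian data.
arXiv:2609.31614, 2026.

\bibitem{HP14}
M. Hardt and E. Price.
The noisy power method: a meta algorithm with applications.
In \emph{NIPS}, 2014.

\bibitem{HR13}
M. Hardt and A. Roth.
Beyond worst-case analysis in private singular vector computation.
In \emph{STOC}, 2013.

\bibitem{KOV17}
P. Kairouz, S. Oh and P. Viswanath.
The composition theorem for differential privacy.
\emph{IEEE Transactions on Information Theory}, 63(6), 2017.

\bibitem{LNEN26}
D. V. Le, T. D. Nguyen, A. Ene and H. L. Nguyen.
Differentially private preconditioned power iteration method for principal
component analysis that adapts to the coherence.
arXiv:2610.36691, 2026.

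\bibitem{NEN26}
T. D. Nguyen, A. Ene and H. L. Nguyen.
Adaptive power iteration method for differentially private PCA.
arXiv:2602.11454, 2026.

\bibitem{SLB11}
M. Schmidt, N. Le Roux and F. Bach.
Convergence rates of inexact proximal-gradient methods for convex optimization.
In \emph{NIPS}, 2011.

\end{thebibliography}

\appendix

\section{Related Work}\label{app:related}

\textbf{The original analysis}. Besides the algorithm and the theorem, we take
from \cite{NEN26} the privacy argument, the conversion between the two privacy
budgets, and the estimates for a single iteration that underlie
Lemma~\ref{lem:step}. Two further ideas come from that paper. One is to test
the iterates against the vectors $W^kPa_i$. The other is to expand a squared
norm and treat the cross term as a scalar Gaussian, which \cite{NEN26} does for
the head and the tail of each iterate. What we add is the explicit bound $H_t$
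with its growth property, and the use of that expansion on the vectors
$W^{T-t}Px_t$, where it telescopes and handles all eigenvalues together.

\textbf{Later algorithms}. Le, Nguyen, Ene and Nguyen \cite{LNEN26} obtain
coherence-dependent bounds for the top $k$ singular vectors with a
preconditioned and clipped iteration. They also use an induction over the rows,
and they also exploit cancellation of the noise across the whole run, by a
martingale argument. Their theorem needs a gap of
$\widetilde\Omega(\sqrt d/\epsilon)$ and depends on the coherence of all left
singular vectors, so it does not imply Theorem~\ref{thm:main}. Ene and Nguyen
\cite{EN26} analyze a clipped iteration on i.i.d.\ Gaussian rows. They use
privacy itself to decouple the iterate from a row, an argument that depends on
the rows being random.

\textbf{Perturbed iterations}. General analyses of the noisy power method
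appear in \cite{HR13,HP14,BDWY16}, and we follow \cite{HP14} in measuring
progress by the tangent. The coherence bounds of \cite{HR13,HP14,dON26} are for
narrower notions of neighboring inputs. In Lemma~\ref{lem:error} we bound cross
terms by a maximum over time and then solve a quadratic inequality. This is a
standard device for inexact iterative methods; see, for example, \cite{SLB11}.

\section{Technical Tools}

The privacy analysis uses the following published results.

\begin{thm}[{\AT\ \cite[Theorem 3.23]{DR14}}]\label{thm:at}
Let $Q_0,\dots,Q_J$ be real-valued queries of sensitivity at most $1$, and let
$c$ be public. Draw $\hat c=c+\Lap(2/\epsilon)$. Reporting the first $k$ with
$Q_k+\Lap(4/\epsilon)\ge\hat c$, or that there is none, is $(\epsilon,0)$-DP.
\end{thm}

\begin{thm}[{Gaussian mechanism \cite[Theorem A.1]{DR14}}]\label{thm:gauss}
Let $\epsilon,\delta\in(0,1)$, and let $f$ have sensitivity at most $D$.
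Releasing $f(A)+\frac D\epsilon\sqrt{2\log(2/\delta)}\,g$ with $g\sim\N(0,I)$ is
$(\epsilon,\delta)$-DP.
\end{thm}

\begin{thm}[Composition \cite{DR14,KOV17}]\label{thm:comp}
The adaptive composition of an $(\epsilon_1,\delta_1)$-DP algorithm and an
$(\epsilon_2,\delta_2)$-DP algorithm is
$(\epsilon_1+\epsilon_2,\delta_1+\delta_2)$-DP. The adaptive composition of $T$
algorithms, each $(\epsilon,\delta)$-DP with $\delta\in(0,1)$, is
$\big(\epsilon\sqrt{2T\log(1/\delta)}+\epsilon T\frac{e^\epsilon-1}{e^\epsilon+1},\,(T+1)\delta\big)$-DP.
\end{thm}

The utility analysis uses only three elementary facts. For $g\sim\N(0,I)$, a
fixed vector $z$, a fixed unit vector $v$, and $s\ge0$,
\begin{equation}\label{eq:tails}
\Pr\big[|\Lap(b)|>bs\big]=e^{-s},\qquad
\Pr\big[|\ip zg|>s\|z\|\big]\le2e^{-s^2/2},\qquad
\Pr\big[|\ip vg|<s\big]\le s .
\end{equation}

\section{Analysis of Algorithm \ref{alg}}

\subsection{Privacy analysis}\label{app:privacy}

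\begin{proof}[Proof of Lemma~\ref{lem:privacy}]
By \eqref{eq:budget}, $\delta_0\le\frac12$. Hence $2\log(1/\delta_0)\ge1$ and
$2\epsilon_0\le\epsilon\le1$.

Fix $x_t$. The counts $|I_t(\theta)|$ have sensitivity at most $1$, so lines
4--6 are $(\epsilon_0,0)$-DP by Theorem~\ref{thm:at}. Now fix $\theta_t$ as
well. Each row contributes a vector of length at most $\theta_t$ to the sum in
line 7, so that sum has sensitivity at most $2\theta_t$. By
Theorem~\ref{thm:gauss}, line 7 is $(\epsilon_0,\delta_0)$-DP. By
Theorem~\ref{thm:comp}, each iteration is $(2\epsilon_0,\delta_0)$-DP and the
transcript of all iterations is $(\epsilon,\delta)$-DP. The output, including
an early return, is a function of the transcript.
\end{proof}

\subsection{Utility analysis}\label{app:utility}

We assume the hypotheses of Theorem~\ref{thm:sharp} through the end of
Lemma~\ref{lem:error}. Since $\eta\ge L\ge1$, they give
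\begin{equation}\label{eq:chain}
n\ge\lambda_1\ge\Delta\ge60L\eta\ge60L^2 .
\end{equation}

\textbf{The good event}. Our test vectors are
\[
Z=\{v_1,\dots,v_d\}\cup\{W^kPa_i:0\le k<T,\ 1\le i\le n\},
\qquad z_t=W^{2(T-t)-1}Px_t\quad(0\le t<T).
\]
Let $\Good$ be the event that the following hold for all the noise that the
algorithm draws:
\begin{itemize}
\item[(E1)] every Laplace variable has absolute value at most $\ell$ times its scale;
\item[(E2)] $|\ip z{x_0}|\le L\|z\|$ for $z\in Z$, and $|\ip z{g_t}|\le L\|z\|$
for $z\in Z\cup\{z_t\}$;
\item[(E3)] $m_0\ge\frac14$.
\end{itemize}
There are at most $T(J+2)$ Laplace variables. Since $|Z|\le n(T+1)$, condition
(E2) consists of at most $2n(T+1)^2$ inequalities. In each of them the test
vector is determined before the Gaussian vector is drawn. By \eqref{eq:tails}
and a union bound, the three conditions fail with probability at most
$\frac\beta4$, $\frac\beta2$ and $\frac14$, respectively. Thus
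$\Pr[\Good]\ge\frac34-\beta$. We work on $\Good$ from now on.

The first lemma describes a single iteration.

\begin{lem}\label{lem:step}
Suppose that iteration $t<T$ is reached and that $\|Ax_t\|_\infty\le H$ for some
$H\in[1,n^{2T}]$. Then the iteration is completed, and
$|\ip z{\xi_t}|\le\eta H\|z\|$ for all $z\in Z\cup\{z_t\}$.
\end{lem}

\begin{proof}
The grid in line 5 starts below $1$ and ends at $2^Jn^{-4T}\ge n^{2T}$, so it
contains a point $\theta\in[H,2H]$. At this point $|I_t(\theta)|=n$. By (E1), a
count of $n$ is always accepted, and any accepted count is at least
$n-12\ell/\epsilon_0$. So the search succeeds with $\theta_t\le2H$, and the first
sum in
\[
\xi_t=-\sum_{i\notin I_t(\theta_t)}\ip{a_i}{x_t}a_i+\rho\,\theta_t\,g_t
\]
has at most $12\ell/\epsilon_0$ terms, each of length at most $H$. By (E2),
$|\ip z{\xi_t}|\le(12\ell/\epsilon_0+2\rho L)H\|z\|$.
\end{proof}

\textbf{Bounding the inner products with the rows}. Define
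\[
p=\lambda_1-\frac\Delta4,\qquad q=1-\frac\kappa2,\qquad \nu=pq,\qquad
r_t=3\gamma+12Lq^t,\qquad H_t=r_tm_t .
\]
We will see that $m_t$ grows at rate at least $p$ and $H_t$ at rate at least
$\nu$. Since $\nu\ge\lambda_1-\frac34\Delta$, we have
\begin{equation}\label{eq:nu}
\nu\ge\frac{\lambda_1}4\ge1,\qquad
\nu-\lambda_j\ge\frac{\lambda_1-\lambda_j}4\quad(j\ge2).
\end{equation}
Also $qr_t\le r_{t+1}\le r_t\le15L$. By (E2) and (E3), $\frac14\le m_0\le L$, and
so $3L\le H_0\le15L^2$.

\begin{lem}\label{lem:envelope}
The algorithm completes all $T$ iterations, and for every $t<T$:
\begin{itemize}
\item[(a)] $|\ip z{\xi_t}|\le\eta H_t\|z\|$ for all $z\in Z\cup\{z_t\}$;
\item[(b)] $m_{t+1}\ge pm_t$ and $\nu H_t\le H_{t+1}\le2nH_t$.
\end{itemize}
\end{lem}

\begin{proof}
Let $t<T$, and suppose that all earlier iterations were completed and satisfy
(a) and (b). Then $H_s\le\nu^{s-t}H_t$ for $s\le t$, so by \eqref{eq:nu},
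\begin{equation}\label{eq:geom}
\sum_{s<t}\lambda_2^{t-1-s}H_s\le H_t\sum_{k\ge0}\frac{\lambda_2^k}{\nu^{k+1}}
=\frac{H_t}{\nu-\lambda_2}\le\frac{4H_t}{\Delta}.
\end{equation}
Take the inner product of \eqref{eq:unroll} with a row $a$. For $k<T$, the
vector $W^kPa$ lies in $Z$ and has length at most $\lambda_2^k$. Hence (E2), (a)
and \eqref{eq:geom} give
\begin{align*}
|\ip a{x_t}|
&\le\gamma m_t+|\ip{W^tPa}{x_0}|+\sum_{s<t}|\ip{W^{t-1-s}Pa}{\xi_s}|\\
&\le\gamma m_t+L\lambda_2^t+\frac{4\eta}{\Delta}H_t .
\end{align*}
Each of the last three terms is at most $H_t/3$: the first because
$r_t\ge3\gamma$, the second because $H_t\ge\nu^tH_0\ge3L\lambda_2^t$, and the
third by \eqref{eq:chain}. Thus $\|Ax_t\|_\infty\le H_t$. By (b) and
\eqref{eq:chain}, we also have
\[
1\le H_0\le H_t\le15L^2(2n)^t\le n^{2T}.
\]
Lemma~\ref{lem:step} now shows that iteration $t$ is completed and satisfies (a).

Taking $z=v_1$ in (a) gives
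\[
|m_{t+1}-\lambda_1m_t|\le\eta r_tm_t\le15L\eta\,m_t\le\frac\Delta4m_t .
\]
So $pm_t\le m_{t+1}\le2nm_t$. Multiplying by $qr_t\le r_{t+1}\le r_t$ proves (b).
\end{proof}

\textbf{Bounding the Euclidean error}. By (b), $m_T\ge p^T/4>0$, so the output is
$x_T/\|x_T\|$. The next lemma therefore completes the proof of
Theorem~\ref{thm:sharp}.

\begin{lem}\label{lem:error}
We have $\|Px_T\|/m_T\le24\eta\Gamma\gamma/\lambda_1+8L\sqrt d\,q^T$.
\end{lem}

\begin{proof}
Let $w_t=W^{T-t}Px_t$, so that $w_T=Px_T$, and let $S=\max_{0\le t\le T}\|w_t\|$.
Fix $t<T$ and write $k=T-1-t$. Then $w_{t+1}=w_t+W^kP\xi_t$. Moreover
$z_t=W^kPw_t$, so $\|z_t\|\le\lambda_2^kS$. Applying
Lemma~\ref{lem:envelope}(a) to $z_t$ and to $v_2,\dots,v_d$, we obtain
\begin{align*}
\|w_{t+1}\|^2-\|w_t\|^2
&=2\ip{z_t}{\xi_t}+\sum_{j\ge2}\lambda_j^{2k}\ip{v_j}{\xi_t}^2\\
&\le2\eta S\lambda_2^kH_t+\eta^2H_t^2\sum_{j\ge2}\lambda_j^{2k}.
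\end{align*}
Sum these inequalities up to the time at which the maximum $S$ is attained.
Since $H_t\le H_T/\nu^{k+1}$, the sums are bounded by geometric series, as in
\eqref{eq:geom}:
\[
S^2\le\|w_0\|^2+\frac{8\eta H_T}{\Delta}\,S
+\eta^2H_T^2\sum_{j\ge2}\frac1{\nu^2-\lambda_j^2}.
\]
By \eqref{eq:nu}, $\nu^2-\lambda_j^2\ge\lambda_1(\lambda_1-\lambda_j)/16$. For
$b,c\ge0$, the inequality $S^2\le bS+c$ implies $S\le b+\sqrt c$. Therefore
\[
\|Px_T\|\le S\le\|w_0\|+\frac{8\eta\Gamma}{\lambda_1}H_T .
\]
It remains to divide by $m_T\ge p^T/4$. By (E2),
$\|w_0\|\le L\sqrt d\,\lambda_2^T\le L\sqrt d\,(pq)^T$, so
\[
\frac{\|Px_T\|}{m_T}\le4L\sqrt d\,q^T+\frac{8\eta\Gamma}{\lambda_1}\big(3\gamma+12Lq^T\big).
\]
Finally, $\Gamma\le2\sqrt d/\kappa$ and \eqref{eq:chain} give
\begin{equation}\label{eq:crude}
\frac{\eta\Gamma}{\lambda_1}\le\frac{\sqrt d}{30L},
\end{equation}
so the total coefficient of $q^T$ is at most $(4L+4)\sqrt d\le8L\sqrt d$.
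\end{proof}

To finish, we express Theorem~\ref{thm:sharp} in terms of the total privacy
budget.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Privacy is Lemma~\ref{lem:privacy}. For utility, let
$y=2\epsilon_0\sqrt{2T\log(1/\delta_0)}\le1$ be the first summand of $\epsilon$ in
\eqref{eq:budget}. The second summand is
$2\epsilon_0T\tanh\epsilon_0\le2\epsilon_0^2T\le y^2\le y$. Hence $\epsilon\le2y$,
that is,
\begin{equation}\label{eq:eps}
\frac1{\epsilon_0}\le\frac{4\sqrt{2T\log((T+1)/\delta)}}{\epsilon}.
\end{equation}
So \eqref{eq:gap} implies $\Delta\ge4K^2/\epsilon_0$.

Let $\Lambda=\log\frac{Tn}{\beta\delta}\ge\log2$, and take $C\ge2$ so that
$K\ge1$. Then $1/\epsilon_0\le\Delta\le n$, and therefore $\log R=O(\Lambda)$. It
follows that $\ell$, $L^2$ and $\log(2/\delta_0)$ are all $O(\Lambda)$, and hence so
is $\epsilon_0\eta$. The implied constants do not depend on $C$, so we may fix
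$C$ large enough that $K\ge\max\{\epsilon_0\eta,15L\}$. Now
$60L\eta\le4K^2/\epsilon_0\le\Delta$, and Theorem~\ref{thm:sharp} applies.

We compare its two terms with those of $B$. The second term is at most
$K\sqrt d\,(1+\frac\kappa2)^{-T}$. For the first term, we use
$\tr W\le\min\{n,d\lambda_1\}$ to get
\[
\sum_{j\ge2}\frac{\lambda_1}{\lambda_1-\lambda_j}
=\sum_{j\ge2}\Big(1+\frac{\lambda_j}{\lambda_1-\lambda_j}\Big)
\le d+\frac{\tr W}{\Delta}
\le d+\frac{\min\{n/\sigma_1^2,d\}}{\kappa}.
\]
Thus $\Gamma$ is at most the first factor in $B$. If $T\ge2$, then \eqref{eq:eps}
gives $\eta\le K/\epsilon_0=O(K\sqrt{T\log(T/\delta)}/\epsilon)$, as required. If
$T=1$, then by \eqref{eq:crude} the whole first term is at most $\sqrt d$, and the
second term of $B$ absorbs it.

In both cases $\tan^2(v_1,x)\le B$ with probability at least $\frac34-\beta$. This
gives $\sin^2(v_1,x)\le B$ and
\[
\|A^\top Ax\|\ge x^\top Wx\ge\sigma_1^2\ip{v_1}{x}^2
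=\frac{\sigma_1^2}{1+\tan^2(v_1,x)}\ge\frac{\sigma_1^2}{1+B}. \qedhere
\]
\end{proof}

\end{document}
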